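# Variational eigenvalues of the graph ∞-Laplacian: exact values and optimal packing bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deidda, Burger, Putti and Tudisco proved that the $k$-th variational eigenvalue of the $\infty$-Laplacian on a weighted graph satisfies $\Lambda_k\le 1/R_k$, where $R_k$ is the $k$-th packing radius, with equality for $k=1,2$. We give an exact formula for every $\Lambda_k$ and deduce that $1/(2R_k)\le\Lambda_k\le1/R_k$, with optimal constants. We then show that $\Lambda_k=1/R_k$ for all indices and all weights if and only if the internal nodes span no cycle with five or more edges. In the second part, we ask for the largest $j$ such that $\Lambda_k\ge1/R_j$ throughout a given class of graphs. We prove that exactly four regimes occur and characterize each of them. On planar graphs one can take $j=\lceil (k+2)/3\rceil$.

## 1. Introduction

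As $p\to\infty$, the eigenvalue problem for the $p$-Laplacian becomes a problem about distances. On a Euclidean domain, the first two limit eigenvalues are the reciprocals of the largest radii for which one ball, or two disjoint balls, fit in the domain [13, 14]. Deidda, Burger, Putti and Tudisco [5] developed this theory on graphs. For the variational eigenvalues $\Lambda_k=\lim_{p\to\infty}\lambda_k(\Delta_p)^{1/p}$, they proved that
$$
\frac1{R_{\mathcal N(f_k)}}\le\Lambda_k\le\frac1{R_k},\qquad\text{and}\qquad \Lambda_k=\frac1{R_k}\quad\text{for }k=1,2. \tag{1.1}
$$
Here $\mathcal N(f_k)$ is the number of nodal domains of a limit eigenfunction. Deidda, Tudisco and Zhang [7] extended the lower bound to generalized eigenfunctions by counting perfect nodal domains.

These lower bounds depend on an eigenfunction. The available estimates for its nodal count are effective on trees, but deteriorate with the number of independent cycles [6, 7]. The same number appears as a shift of the index in the analogous inequality of Meng and Zhang [17] for the $1$-Laplacian.

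In this paper we replace (1.1) by statements that involve only the graph. Let $H_r$ be the graph that records which pairs of inscribed balls of radius $r$ are disjoint. The packing radii are the thresholds for the clique number of $H_r$. In Section 3 we show that the eigenvalues are the thresholds for the genus $\beta(H_r)$ of its box complex:
$$
\frac1{\Lambda_k}=\sup\{r>0:\ \beta(H_r)\ge k\}.
$$
Box complexes come from the topological lower bounds for the chromatic number [15, 16]. Other finite models for min-max values, in the $\ell_1$ setting, appear in [9, 19]. The formula gives
$$
\frac1{2R_k}\le\Lambda_k\le\frac1{R_k}\qquad\text{for every }k. \tag{1.2}
$$
On graphs with $n$ internal nodes, the product $\Lambda_kR_k$ takes every value in $[1/2,1]$ when $3\le k\le n-2$. For the remaining indices, the upper bound is always an equality.

In Section 4 we determine the graphs on which the equality in (1.1) extends to the whole variational spectrum:
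$$
\Lambda_k=\frac1{R_k}\ \text{ for all $k$ and all weights}\iff\text{no internal cycle has five or more edges}.
$$
On every other graph, the constant $1/2$ in (1.2) is already optimal for $k=3$.

In Section 5 we keep the constant $1$ and lower the index, as in (1.1). For any class of graphs, the best index $j(k)$ in $\Lambda_k\ge1/R_{j(k)}$ behaves in one of four ways. It equals $k$, or it is $k-O(1)$, or it lies between $ck$ and $2\lceil k/3\rceil$, or it never exceeds $2$. This classification combines our formula with the covering theorems of [1, 2]. For planar graphs, a separate topological argument gives
$$
\frac1{R_{\lceil (k+2)/3\rceil}}\le\Lambda_k\le\frac1{R_k}.
$$
We find the optimal planar index for $k\le8$. For larger $k$ we determine it only up to an asymptotic factor $3/2$.

## 2. Notation and Preliminaries

### 2.1. Graph setting, eigenvalues and packing radii

We use the setting of [5]. Let $\mathcal G=(V,E,\omega)$ be a finite connected graph with positive weights and a possibly empty boundary $B\subset V$. The $n$ internal nodes $V_I=V\setminus B$ induce a subgraph $\mathcal G_I$, which we assume connected.

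An edge $uv$ has length $1/\omega_{uv}$. We write $d$ for the path distance and $d_B$ for the distance from $B$, with $d_B=\infty$ if $B=\emptyset$. We set $1/\infty=0$ and $t^\pm=\max\{\pm t,0\}$.

Let $\mathcal H_0$ be the space of node functions that vanish on $B$. The quantity $\|\nabla f\|_\infty=\max_{uv\in E}\omega_{uv}|f(u)-f(v)|$ is the Lipschitz constant of $f$ with respect to $d$. The Krasnoselskii genus $\gamma(A)$ of a compact symmetric set is the least $m$ for which there is an odd continuous map $A\to\mathbb R^m\setminus\{0\}$, with $\gamma(\emptyset)=0$. An odd continuous map $A\to A'$ forces $\gamma(A)\le\gamma(A')$, and $\gamma(S^{m-1})=m$ by the Borsuk–Ulam theorem.

For $1\le k\le n$, the variational eigenvalues and the packing radii are
$$
\Lambda_k=\min_{\gamma(A)\ge k}\ \max_{f\in A}\|\nabla f\|_\infty,
$$
$$
R_k=\sup\{r:\ \exists\,u_1,\dots,u_k\in V_I,\ \ d_B(u_i)\ge r,\ \ d(u_i,u_l)\ge2r\text{ for }i\ne l\}.
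$$
Here $A$ ranges over the closed symmetric subsets of $\{f\in\mathcal H_0:\|f\|_\infty=1\}$. We work with the counting functions
$$
N(r)=\#\{k:\Lambda_k\le1/r\},\qquad P(r)=\#\{k:R_k\ge r\}.
$$
The inequality $\Lambda_k\ge1/R_j$ holds if and only if $N(r)\ge k$ implies $P(r)\ge j$ for every $r>0$. By the definition of $\Lambda_k$,
$$
N(r)=\gamma(X_r),\qquad X_r=\{f\in\mathcal H_0:\ \|f\|_\infty=r,\ \|\nabla f\|_\infty\le1\}. \tag{2.1}
$$

### 2.2. Box complexes

For a finite simple graph $H$, let $\operatorname{cl}(H)$ be its clique number and $\chi(H)$ its chromatic number. The join $H\vee H'$ is obtained from the disjoint union by adding all edges between $H$ and $H'$.

**Definition 2.1 (Box complex).** A nonzero function $g:V(H)\to\mathbb R$ is *admissible* if $g(u)>0>g(v)$ implies $uv\in E(H)$. The set $\operatorname{Box}(H)$ consists of the admissible functions with $\|g\|_\infty=1$. We put $\beta(H)=\gamma(\operatorname{Box}(H))$, and let $\sigma(H)$ be the largest $m$ for which there is an odd continuous map $S^{m-1}\to\operatorname{Box}(H)$.

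This set realizes the complex $\mathsf B_0(H)$ of [16]. We normalize admissible functions without comment. Extension by zero shows that $\beta$ is monotone under inclusion of graphs.

The following facts are standard, and we include their short proofs. Part (d) goes back to Lovász [15], and its proof follows the idea of Greene [10].

**Lemma 2.2.**

(a) We have $\sigma(H\vee H')\ge\sigma(H)+\sigma(H')$ and $\operatorname{cl}(H)\le\sigma(H)\le\beta(H)\le\chi(H)$.

(b) If every value of an odd continuous map $S^{m-1}\to\operatorname{Box}(H)$ takes both signs, then $\sigma(H)\ge m+1$.

(c) If $H$ contains an odd cycle, then $\sigma(H)\ge3$.

(d) There are triangle-free graphs with arbitrarily large $\sigma$.

*Proof.* (a) For the join, extend two odd maps homogeneously and take their direct sum. Since $\sigma(K_1)=1$, this also gives $\operatorname{cl}\le\sigma$. The inequality $\sigma\le\beta$ is the Borsuk–Ulam theorem. An admissible function cannot take both signs on a class $C_i$ of a proper coloring. Hence the odd map $g\mapsto(\sum_{u\in C_i}g(u))_i$ has no zero on $\operatorname{Box}(H)$, and $\beta\le\chi$.

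(b) Deform each value $g$ linearly to $g^+$, and then to the constant $1$. All the intermediate functions are admissible. This extends the map to the upper hemisphere of $S^m$, and oddness defines it on the lower one.

(c) Let $u_i$, $i\in\mathbb Z_m$, be an odd cycle. Put $g_i=(-1)^i(\mathbf 1_{u_i}-\mathbf 1_{u_{i+1}})$ for $0\le i\le m$. The polygonal path through $g_0,g_1,\dots,g_m=-g_0$ consists of admissible functions that take both signs. Together with its negative it defines an odd map on $S^1$, and (b) applies.

(d) Take as vertices the $s$-subsets of $\{1,\dots,3s-1\}$, adjacent when disjoint. This graph has no triangle. A nonzero polynomial $q$ of degree at most $s$ is nonzero at $2s-1$ or more of these integers, so it has the same strict sign at $s$ of them. Thus $g_q(S)=\min_Sq^+-\min_Sq^-$ is admissible. The map $q\mapsto g_q$ is odd and continuous, so $\sigma\ge s+1$. ∎

## 3. The variational ∞-eigenvalues

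In this section we compute $N(r)$ and compare it with $P(r)$.

### 3.1. An exact formula

**Definition 3.1 (Separation graph).** For $r>0$, the graph $H_r$ has vertex set $V_r=\{u\in V_I:d_B(u)\ge r\}$. Two vertices are adjacent when $d(u,v)\ge2r$.

Thus $P(r)=\operatorname{cl}(H_r)$. Since there are only finitely many distances, for each $r$ we can fix $0<\varepsilon<r/2$ such that
$$
H_s=H_r\qquad\text{for }r-2\varepsilon\le s\le r. \tag{3.1}
$$

**Theorem 3.2.** For every $r>0$ we have $N(r)=\beta(H_r)$. Equivalently,
$$
\frac1{\Lambda_k}=\sup\{r>0:\beta(H_r)\ge k\},\qquad k=1,\dots,n.
$$

*Proof.* By (2.1), it suffices to construct odd continuous maps in both directions between $X_r$ and $\operatorname{Box}(H_r)$.

Given $f\in X_r$, call $u$ a *peak* if $|f(u)|>r-\varepsilon$. A peak satisfies $d_B(u)>r-\varepsilon$, and two peaks of opposite signs satisfy $d(u,v)>2(r-\varepsilon)$. By (3.1), peaks belong to $V_r$, and peaks of opposite signs are adjacent in $H_r$. Therefore
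$$
f\longmapsto\varepsilon^{-1}\operatorname{sign}(f)\,(|f|-r+\varepsilon)^+
$$
is an odd continuous map into $\operatorname{Box}(H_r)$.

Conversely, given $g\in\operatorname{Box}(H_r)$, define
$$
a(x)=\max_{u\in V_r}\big(rg^+(u)-d(x,u)\big)^+,\qquad b(x)=\max_{u\in V_r}\big(rg^-(u)-d(x,u)\big)^+.
$$
Both functions are $1$-Lipschitz, take values in $[0,r]$ and vanish on $B$. Suppose that $a(x)>0$ and $b(y)>0$, with the maxima attained at $u$ and $v$. Then $g(u)>0>g(v)$, so $d(u,v)\ge2r$ and
$$
a(x)+b(y)\le2r-d(x,u)-d(y,v)\le d(x,y).
$$
It follows that $a$ and $b$ have disjoint supports and that $a-b$ is $1$-Lipschitz. Moreover, $|a-b|=r$ at any node where $|g|=1$. Hence $g\mapsto a-b$ is an odd continuous map into $X_r$. ∎

By Lemma 2.2(a) and (c), $\beta(H)\ge3$ exactly when $H$ is not bipartite. The third eigenvalue therefore has an elementary description, which can be evaluated in polynomial time.

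**Corollary 3.3.** The number $1/\Lambda_3$ is the largest $r$ for which $H_r$ contains an odd cycle.

### 3.2. The optimal comparison with the packing radii

**Theorem 3.4.** For every $k=1,\dots,n$,
$$
\frac1{2R_k}\le\Lambda_k\le\frac1{R_k}.
$$
If $k\in\{1,2,n-1,n\}$, then $\Lambda_k=1/R_k$. If $3\le k\le n-2$ and $\theta\in[1/2,1]$, there is a graph with $n$ internal nodes on which $\Lambda_kR_k=\theta$. It can be chosen with or without boundary.

*Proof.* Choose a maximal subset $S\subset V_r$ whose nodes are at mutual distance at least $r$. It is a clique of $H_{r/2}$. Color each node of $V_r$ by a node of $S$ at distance less than $r$ from it. Nodes of the same color are at distance less than $2r$, so this is a proper coloring of $H_r$. Theorem 3.2 and Lemma 2.2(a) give
$$
P(r)\le N(r)\le\chi(H_r)\le P(r/2), \tag{3.2}
$$
which proves the two inequalities.

For the equality, it is enough to check that $\chi(H_r)\ge k$ implies $\operatorname{cl}(H_r)\ge k$. This is clear if $k\le2$, or if $H_r$ has exactly $k$ vertices. In the remaining case, $k=n-1$ and $H_r$ has $n$ vertices. Its complement contains neither a triangle nor two disjoint edges, since either would give a coloring with $n-2$ colors. So one vertex meets all edges of the complement, and deleting it leaves a clique of size $n-1$.

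Now let $3\le k\le n-2$. Let $H$ consist of $C_5\vee K_{k-3}$ and $n-k-2$ isolated vertices. Then $\operatorname{cl}(H)=k-1$, and $\beta(H)\ge k$ by Lemma 2.2. On the complete graph with the same vertices, give length $2$ to the edges of $H$ and length $2\theta$ to all other edges. If a boundary is wanted, add one node joined to all the others by edges of length $2$.

All lengths lie in $[1,2]$, so every edge is a shortest path. Thus $H_r$ is complete for $r\le\theta$, equals $H$ for $\theta<r\le1$, and has no edges for $r>1$. We conclude that $R_k=\theta$ and $\Lambda_k=1$. ∎

**Example 3.5.** On the pentagon with unit weights and no boundary, $H_1$ is again a pentagon. Hence $\Lambda_2=\Lambda_3=1$, while $R_3=1/2$.

## 4. Topological characterization of the equality case

We call a cycle *long* if it has at least five edges, whatever its weights. In this section we show that Example 3.5 is the only obstruction to equality.

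Recall that $F'$ is a *minor* of $F$ if the vertices of $F'$ can be represented by disjoint connected subsets of $F$, called branch sets, with an edge between the sets that represent adjacent vertices. A graph has a long cycle exactly when it has a $C_5$ minor. Our first lemma transfers examples from a minor to the whole graph.

**Lemma 4.1.** Suppose that the complement of $H$ is a minor of $\mathcal G_I$. For every $\eta>0$ there are weights on $\mathcal G$ such that
$$
\Lambda_k\le1\quad\text{for }k\le\beta(H),\qquad R_j\le\frac{1+\eta}2\quad\text{for }j>\operatorname{cl}(H).
$$

*Proof.* Since $\mathcal G_I$ is connected, we can enlarge the branch sets to a partition $(W_a)_{a\in V(H)}$ of $V_I$ into connected sets. Give length $\eta/n$ to the edges inside a part. Give length $1$ to the edges between distinct parts $W_a,W_b$ with $ab\notin E(H)$. Give length $2$ to all other edges, including those that meet $B$.

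If $ab\in E(H)$, a path from $W_a$ to $W_b$ uses an edge of length $2$ or at least two edges of length $1$. So $H_1$ contains a copy of $H$, and $N(1)\ge\beta(H)$.

Among any $j>\operatorname{cl}(H)$ internal nodes, two lie in the same part or in parts that are not adjacent in $H$. Their distance is at most $1+\eta$. ∎

For the converse we use Hayward's theorem [11]: if neither a graph nor its complement has an induced long cycle, then $\chi=\operatorname{cl}$ on each of its induced subgraphs. The use of shortest paths to build minors from configurations of balls is familiar from [2, 3].

**Proposition 4.2.** Let $F$ be a weighted graph without long cycles, not necessarily connected, and let $r>0$. Let $H$ be the graph on $V(F)$ in which $u$ and $v$ are adjacent when $d_F(u,v)\ge2r$. Then $\chi=\operatorname{cl}$ on every induced subgraph of $H$.

*Proof.* Call $u$ and $v$ *near* if $d_F(u,v)<2r$. In particular, each node is near itself. Suppose that a set $U$ of $m\ge5$ nodes induces a cycle in $H$ or in its complement. By Hayward's theorem, it suffices to derive a contradiction. In both cases $U$ lies in one component of $F$.

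Assign each node of this component to its closest node of $U$, breaking ties by a fixed order on $U$. If $x$ is assigned to $u$, so is every node on a shortest path from $x$ to $u$. The resulting cells are therefore connected. Contracting them gives a connected simple graph $D$ on $U$. As a minor of $F$, it has no long cycle.

Let $u,v\in U$ be near, and let $x$ lie on a shortest path between them. If $x$ is assigned to $w$, then
$$
d_F(w,u)\le d_F(w,x)+d_F(x,u)\le d_F(v,x)+d_F(x,u)<2r.
$$
In the same way, $w$ is near $v$. This proves the following property.

$(*)$ *Any near $u,v\in U$ are joined in $D$ by a path all of whose vertices are near both $u$ and $v$.*

Suppose first that $U$ induces a cycle in the complement of $H$. No third node of $U$ is near two consecutive nodes of this cycle. By $(*)$, consecutive nodes are adjacent in $D$. Thus $D$ has a long cycle, a contradiction.

In the other case, identify $U$ with $\mathbb Z_m$ so that the only pairs that are not near are $\{i,i+1\}$. Fix $w\in U$. By $(*)$, the node $w+1$ is joined in $D-w$ to every node other than $w$ and $w+2$. Likewise, $w-1$ is joined in $D-w$ to $w+2$. Hence $D$ is $2$-connected.

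We claim that two vertices meet all edges of $D$. Being $2$-connected with at least five vertices, $D$ has a cycle with at least four edges, and hence a cycle $a\,x\,b\,y$. By Menger's theorem, each further vertex $z$ has two paths to this cycle that meet only at $z$. As there is no long cycle, these paths are single edges ending at opposite vertices of the cycle.

If $z$ uses the pair $a,b$ and another vertex $z'$ uses the pair $x,y$, then $a\,z\,b\,x\,z'\,y$ is a long cycle. We may therefore assume that every vertex other than $a,b$ is adjacent to both $a$ and $b$. An edge $zz'$ between two such vertices, together with a third one $z''$, would give the long cycle $a\,z\,z'\,b\,z''$. This proves the claim.

If $a$ and $b$ are consecutive in $\mathbb Z_m$, say $b=a+1$, take $u=a-1$ and $v=b+1$. Otherwise take $u=a+1$ and $v=b+1$. In both cases $u$ and $v$ are distinct and near, while $a$ is not near $u$ and $b$ is not near $v$. The path given by $(*)$ avoids $a$ and $b$, which contradicts the claim. ∎

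We can now prove the main theorem of this section.

**Theorem 4.3.** Fix $(V,E)$ and $B$, with $n\ge3$. The following are equivalent.

1. $\mathcal G_I$ has no long cycle.
2. $\Lambda_k=1/R_k$ for every $k$ and every choice of weights.
3. $\inf_\omega\Lambda_3R_3>1/2$.

More generally, if a set $S$ of $q$ internal nodes meets every long cycle of $\mathcal G_I$, then for all weights
$$
\frac1{R_{k-q}}\le\Lambda_k\le\frac1{R_k},\qquad q<k\le n. \tag{4.1}
$$

*Proof.* We begin with (4.1). Let $U$ be the set of nodes of $V_r$ at distance at least $r$ from $S$. A path of length less than $2r$ between two nodes of $U$ avoids $S\cup B$. Proposition 4.2, applied to $F=\mathcal G_I-S$, shows that $H_r[U]$ can be properly colored with $P(r)$ colors. Color each remaining node of $V_r$ by a node of $S$ at distance less than $r$. By (3.2), we obtain $N(r)\le P(r)+q$, which is (4.1).

The case $q=0$ shows that 1 implies 2, and clearly 2 implies 3. If $\mathcal G_I$ has a long cycle, apply Lemma 4.1 to the self-complementary graph $H=C_5$. Since $\operatorname{cl}(C_5)=2$ and $\beta(C_5)=3$, statement 3 fails. ∎

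**Example 4.4.** The shift $q$ in (4.1) is optimal. Let $\mathcal G_I$ consist of $q$ pentagons connected by bridges, and let $H$ be the join of $q$ pentagons. Then $\operatorname{cl}(H)=2q$ and $\beta(H)\ge3q$. Lemma 4.1 gives weights for which $\Lambda_{3q}<1/R_{2q+1}$.

## 5. Lower bounds with a shifted index

Let $\mathcal C$ be a class of connected graphs of unbounded size. We denote by $j_{\mathcal C}(k)$ the largest $j\le k$ such that $\Lambda_k\ge1/R_j$ whenever $\mathcal G_I\in\mathcal C$ and $n\ge k$, for all weights and boundaries. This is the best index that can replace $\mathcal N(f_k)$ in (1.1) throughout $\mathcal C$.

### 5.1. The four regimes

We use two known covering theorems.

* **(Long cycles [1].)** For every $m$ there is $q$ such that each graph has either $m$ vertex-disjoint long cycles or a set of at most $q$ vertices meeting all its long cycles.
* **(Balls [2].)** For every $t$ there is $c_t$ with the following property. In an unweighted graph with no $K_t$ minor, any family of balls with at most $m$ pairwise disjoint members is met by a set of at most $c_tm$ vertices.

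**Theorem 5.1.** Exactly one of the following cases occurs. The positive constants $q$ and $c$ depend only on $\mathcal C$.

1. No graph in $\mathcal C$ has a long cycle. Then $j_{\mathcal C}(k)=k$ for all $k$.
2. Long cycles occur, but the number of disjoint long cycles in a graph of $\mathcal C$ is bounded. Then $j_{\mathcal C}(3)=2$, and $j_{\mathcal C}(k)\ge k-q$ for all $k$.
3. That number is unbounded, but some complete graph is a minor of no graph in $\mathcal C$. Then $ck\le j_{\mathcal C}(k)\le2\lceil k/3\rceil$ for all $k$.
4. Every complete graph is a minor of a graph in $\mathcal C$. Then $j_{\mathcal C}(k)=2$ for all $k\ge2$. Moreover, for each $k\ge3$, the infimum of $\Lambda_kR_3$ over the class is $1/2$.

*Proof.* The four conditions are exhaustive and mutually exclusive. Cases 1 and 2 follow from Theorem 4.3 and [1].

In case 3, the upper bound follows from Lemma 4.1, with $H$ the join of $\lceil k/3\rceil$ pentagons. For the lower bound, choose $t\ge4$ such that $K_t$ is excluded. Fix $r$, and let $\varepsilon$ be as in (3.1). Replace each edge of $\mathcal G_I$ of length $l$ by a path of $\lceil Ml\rceil$ unit edges, where $M$ is large. This creates no $K_t$ minor.

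Two nonadjacent vertices of $H_r$ are joined in $\mathcal G$ by a path of length less than $2(r-\varepsilon)$, and such a path avoids $B$. Their new distance is at most $2M(r-\varepsilon)+n$. Adjacent vertices of $H_r$ have new distance at least $2Mr$.

Consider the balls of radius $\lceil M(r-\varepsilon)\rceil+n$ centered at the nodes of $V_r$. For large $M$, two of them are disjoint exactly when their centers are adjacent in $H_r$. By [2], at most $c_tP(r)$ vertices meet all these balls. Coloring each center by such a vertex in its ball gives $N(r)\le\chi(H_r)\le c_tP(r)$.

In case 4, every graph is a minor of some member of $\mathcal C$. Apply Lemma 4.1 to a triangle-free $H$ with $\beta(H)\ge k$, which exists by Lemma 2.2(d). This gives $\inf\Lambda_kR_3\le1/2$. Theorem 3.4 supplies the opposite inequality, as well as $\Lambda_k\ge\Lambda_2=1/R_2$. ∎

### 5.2. Planar graphs

The constant obtained in [2] is large. For planar graphs we avoid colorings and estimate the genus directly. We first place the nodes in $\mathbb R^3$ so that prescribed connected sets collapse continuously to distinct points. We then bound the genus of families of signed measures with few atoms.

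Given edge lengths $\ell\ge0$, a *cluster* is a connected component of the spanning subgraph formed by the edges with $\ell=0$. The next lemma uses harmonic coordinates, as Tutte does in [18]. Its last step adapts an argument of van der Holst [12].

**Lemma 5.2.** Let $F$ be planar. There are maps $y_\ell:V(F)\to\mathbb R^3$, depending continuously on $\ell\in[0,\infty)^{E(F)}$, such that $y_\ell(v)=y_\ell(v')$ exactly when $v$ and $v'$ belong to the same cluster. If $F$ is outerplanar, then $\mathbb R^2$ suffices.

*Proof.* Extend $F$ to a simple triangulation $T$ of the sphere with at least four nodes, including a new node $o$. Put $\ell=1$ on the new edges. The *height* $h(v)$ is the $\ell$-distance from $o$ to $v$. Let $T'$ be the barycentric subdivision of $T$, and fix a face $o\,z_1z_2$ of $T'$.

*Step 1: potentials.* Let $\rho\ge0$ be resistances on the edges of $T'$. For $i=1,2$, we seek a function $\pi_i^\rho$ and a unit flow $J$ from $z_i$ to $o$ such that
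$$
\pi_i^\rho(o)=0,\qquad \pi_i^\rho(a)-\pi_i^\rho(b)=\rho(ab)J(a,b)\quad\text{on every edge}.
$$
If $\rho>0$, the electrical potential and current form a solution with $|J|\le1$. Taking limits gives a solution with $|J|\le1$ for every $\rho\ge0$.

The difference $\widetilde J$ of the flows of two solutions is divergence-free, and $\rho\widetilde J$ is a gradient. Hence $\sum\rho\widetilde J^2=0$, and the two potentials agree. Uniqueness and the bound on $J$ imply that $\pi_i^\rho$ is continuous in $\rho$.

For $t\in\mathbb R$, define $\rho_t$ as follows. Both halves of an edge $ab$ of $T$ have resistance
$$
\ell(ab)+|h(a)-t|+|h(b)-t|,
$$
and all other edges of $T'$ have resistance $1$. Set
$$
y_\ell(v)=\big(h(v),\ \pi_1^{\rho_{h(v)}}(v),\ \pi_2^{\rho_{h(v)}}(v)\big).
$$
This is continuous in $\ell$ and constant on clusters.

It remains to separate two distinct clusters $K,K'$ of $F$ with the same height $t\ge1$. Contract the edges with $\rho_t=0$, so that $K$ and $K'$ become distinct vertices of a graph $\overline T$.

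*Step 2: three paths.* A shortest path from $o$ to $K$ has an initial segment $o=a_0,\dots,a_l,v$ with $h(a_i)<t$ for all $i$ and $v\in K$. The closed star of each $a_i$ in $T'$ is a wheel. Consecutive wheels share three vertices, and $v$ has three neighbors in the last wheel. So the union of these wheels, together with $v$, is $3$-connected.

No vertex of these wheels meets an edge with $\rho_t=0$. Menger's theorem therefore gives three paths in $\overline T$ from $o,z_1,z_2$ to $K$ that meet only at $K$ and avoid $K'$. The same holds with $K$ and $K'$ interchanged.

*Step 3: separation.* Let $L$ be the positive semidefinite Laplacian of $\overline T$ with conductances $1/\rho_t$. The potentials $\pi_i=\pi_i^{\rho_t}$ satisfy $L\pi_i=\mathbf 1_{z_i}-\mathbf 1_o$. Solve $L\psi=\mathbf 1_K-\mathbf 1_{K'}$ with $\psi(o)=0$. Suppose that $y_\ell(K)=y_\ell(K')$. By the symmetry of $L$,
$$
\psi(z_i)=\langle\psi,L\pi_i\rangle=\pi_i(K)-\pi_i(K')=0,\qquad i=1,2.
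$$

Assume that $\psi\le0$ everywhere, and let $a\ne K$ be a zero of $\psi$. Then $L\psi(a)\ge0$, so $a\ne K'$ and $\psi$ vanishes at all neighbors of $a$. Following a path from $o$ to $K'$ that avoids $K$, we reach a contradiction. Thus $\{\psi>0\}$ is nonempty. The sum of $L\psi$ over any component of this set is positive, so the set is connected and contains $K$. Similarly, $\{\psi<0\}$ is connected and contains $K'$.

On each of the three paths to $K$, take the maximal initial segment on which $\psi=0$. At its last vertex, $L\psi=0$ and some neighbor has a nonzero value. That vertex therefore has neighbors of both signs.

Add a vertex inside the face $o\,z_1z_2$, joined to its three corners. This vertex and the sets $\{\psi>0\}$ and $\{\psi<0\}$ on one side, and the three segments on the other, form a $K_{3,3}$ minor of a planar graph. This is impossible.

Finally, if $F$ is outerplanar, we can choose $o$ adjacent to all its nodes. Then $h=1$ on $V(F)$, and the first coordinate can be dropped. ∎

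We turn to signed measures. Fix a dimension $\kappa\ge2$, let $\Delta^{j-1}$ be the standard simplex, and put
$$
A_j=\{(s,y,w)\in\{\pm1\}^j\times(\mathbb R^\kappa)^j\times\Delta^{j-1}:\ y_a\ne y_b\text{ whenever }s_a\ne s_b\}.
$$
A point of $A_j$ represents the measure $\sum_as_aw_a\delta_{y_a}$. Let $M_m$ be the set of measures represented in $A_1,\dots,A_m$. We call a map on $M_m$ *continuous* if its pullback to each of these spaces is continuous.

The following lemma is a nonlinear relative of the $k$-regular embedding problem [4].

**Lemma 5.3.** There is an odd continuous map $M_m\to S^{\kappa(m-1)}$. If $m\ge3$ is odd, there is also an odd continuous map $M_m\to S^{\kappa(m-2)+1}$.

*Proof.* Let $Z_j\subset A_j$ be the closed set where some weight vanishes or two positions coincide. We first prove that
$$
H^i(A_j,Z_j;\mathbb Z)=0\qquad\text{for }i>\kappa(j-1). \tag{5.1}
$$

For graphs $F,Q$ on $\{1,\dots,j\}$, let
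$$
U_F=\{y:\ y_a\ne y_b\text{ for all }ab\in E(F)\},\qquad Y_Q=\bigcup_{ab\in E(Q)}\{y:\ y_a=y_b\},
$$
and write $H^i(F,Q)=H^i(U_F,U_F\cap Y_Q;\mathbb Z)$. We claim that $H^i(F,Q)=0$ for $i>(\kappa-1)(j-1)$. We argue by induction on $j$, and then on the total number of edges. If there are no edges, the claim is clear. Below, $/e$ denotes identification of the two ends of $e$, with loops deleted.

If $Q$ has no edges and $e\in E(F)$, then $U_{F-e}\setminus U_F$ is a closed submanifold of $U_{F-e}$. It is homeomorphic to $U_{F/e}$ and has a trivial normal bundle of rank $\kappa$. The Thom isomorphism gives an exact sequence
$$
H^i(F-e,\emptyset)\to H^i(F,\emptyset)\to H^{i+1-\kappa}(F/e,\emptyset).
$$
An edge of $Q$ that also belongs to $F$ can be deleted from $Q$ without changing the pair. For any other edge $e$ of $Q$, excision and the sequence of a triple give an exact sequence
$$
H^{i-1}(F/e,Q/e)\to H^i(F,Q)\to H^i(F,Q-e).
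$$
In both sequences the outer terms vanish by induction, since $\kappa\ge2$. This proves the claim.

For each sign vector $s$, the corresponding part of $(A_j,Z_j)$ is the product of such a pair with $(\Delta^{j-1},\partial\Delta^{j-1})$. Hence (5.1) follows.

The group $\Gamma=\mathfrak S_j\times\{\pm1\}$ acts on $A_j$ by permuting the atoms and reversing all signs. The action is piecewise linear, and it is free outside $Z_j$. The pair has a finite-dimensional equivariant triangulation, whose relative chain complex $C_*$ consists of free $\mathbb Z\Gamma$-modules.

For a $\mathbb Z\Gamma$-module $\Pi$, let $\mathfrak H^i(\Pi)$ be the cohomology of $\operatorname{Hom}_\Gamma(C_*,\Pi)$. Since $\Gamma$ is finite, $\mathfrak H^i(\mathbb Z\Gamma)=H^i(A_j,Z_j;\mathbb Z)$. A finitely generated $\Pi$ is a quotient of a free module of finite rank, with finitely generated kernel $\Pi'$. By (5.1), $\mathfrak H^i(\Pi)$ embeds in $\mathfrak H^{i+1}(\Pi')$ for $i>\kappa(j-1)$. Iterating beyond the dimension of $A_j$, we obtain
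$$
\mathfrak H^i(\Pi)=0\qquad\text{for }i>\kappa(j-1). \tag{5.2}
$$

We now construct a map into $S^q$, where $q=\kappa(m-1)$. On $M_1$, send $\pm\delta_y$ to $\pm e_1$. This settles $m=1$, so we may assume $q\ge2$.

Suppose that the map is defined on $M_{j-1}$, with $2\le j\le m$. It induces a $\Gamma$-equivariant map $Z_j\to S^q$, where permutations act trivially on the sphere. The induced map is continuous on each of the closed sets $\{w_a=0\}$ and $\{y_a=y_b\}$, and hence on $Z_j$.

By equivariant obstruction theory [8, Section II.3], it extends equivariantly to $A_j$ provided that $\mathfrak H^{i+1}(\pi_i(S^q))=0$ for all $i\ge q$. This holds by (5.2), because the homotopy groups of spheres are finitely generated. A measure in $M_j\setminus M_{j-1}$ determines its representative in $A_j$ up to permutation. The extension therefore defines an odd continuous map on $M_j$.

Finally, let $m\ge3$ be odd, and start from the map $M_{m-1}\to S^{\kappa(m-2)}$. Extend its pullback from $Z_m$ to $A_m$ as a vector-valued map, and average over $\Gamma$ to make it equivariant. Append the coordinate
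$$
\Big(\sum_as_a\Big)\prod_aw_a\prod_{a<b}|y_a-y_b|.
$$
This coordinate is odd and invariant under permutations, and it vanishes exactly on $Z_m$. Normalizing the resulting vector gives the second assertion. ∎

**Theorem 5.4.** Let $\mathcal G_I$ be planar and let $m=P(r)\ge1$. Then $N(r)\le3m-2$. If $m\ge3$ is odd, then $N(r)\le3m-4$. In particular,
$$
\frac1{R_{\lceil(k+2)/3\rceil}}\le\Lambda_k\le\frac1{R_k},\qquad k=1,\dots,n.
$$
If $\mathcal G_I$ is outerplanar, the index $\lceil(k+2)/3\rceil$ can be replaced by $\lceil(k+1)/2\rceil$.

*Proof.* Take $\kappa=3$ in the planar case and $\kappa=2$ in the outerplanar case. Let $\varepsilon$ be as in (3.1). For $f\in X_r$, define lengths on $\mathcal G_I$ by
$$
\ell_f(uv)=\big(\varepsilon^2-f(u)f(v)\big)^+.
$$
Then $\ell_{-f}=\ell_f$, and the sign of $f$ is constant on each cluster.

Let $u$ and $v$ be peaks of $f$, in the sense of the proof of Theorem 3.2, that are not adjacent in $H_r$. They have the same sign, and $d(u,v)<2(r-2\varepsilon)$. Every node on a shortest path between them is at distance less than $r-2\varepsilon$ from one of them. Along this path, $f$ has constant sign and $|f|>\varepsilon$. Hence $u$ and $v$ lie in the same cluster. It follows that at most $m$ clusters contain peaks.

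Let $w_f$ be the function $(|f|-r+\varepsilon)^+$, normalized to have sum $1$. With the maps of Lemma 5.2, put
$$
\mu_f=\sum_{u\in V_I}\operatorname{sign}(f(u))\,w_f(u)\,\delta_{y_{\ell_f}(u)}.
$$
Then $\mu_f\in M_m$ and $\mu_{-f}=-\mu_f$. Let $\Phi$ be either map of Lemma 5.3. We check that $f\mapsto\Phi(\mu_f)$ is continuous.

Let $f_i\to f$. Every subsequence has a further subsequence along which the set of peaks, their signs, and their partition by clusters are constant. Choose one peak from each of the $j\le m$ classes. The signs and positions of these peaks, with the total weights of their classes, form a convergent sequence of representatives of $\mu_{f_i}$ in $A_j$.

In the limit, the chosen nodes keep their strict signs, so those of opposite signs have distinct positions. The limit therefore belongs to $A_j$, and it represents $\mu_f$. Thus $\Phi(\mu_{f_i})\to\Phi(\mu_f)$.

By (2.1), $N(r)\le\kappa(m-1)+1$, and $N(r)\le\kappa(m-2)+2$ for odd $m\ge3$. These inequalities give all the assertions. ∎

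We end with an example that limits any further improvement.

**Example 5.5.** Draw seven great circles on $S^2$, no three through a common point. Let $\mathcal G$ be the planar adjacency graph of the regions, with unit weights and no boundary. The distance between two regions is the number of circles that separate them. Each circle separates at most two of the three pairs in a triple of regions, so the three distances sum to at most $14$. Hence $H_{5/2}$ has no triangle.

Choose $\eta>0$ so that every spherical cap of radius $\eta$ meets at most two of the circles. For $x\in S^2$ and a region $u$, put
$$
g_x(u)=\big(\eta-\operatorname{dist}(x,u)\big)^+-\big(\eta-\operatorname{dist}(-x,u)\big)^+.
$$
At least five circles separate the caps centered at $x$ and $-x$. Thus $g_x$ is admissible for $H_{5/2}$ and takes both signs. Lemma 2.2(b) gives $\sigma(H_{5/2})\ge4$.

Connect $q$ copies of $\mathcal G$ by bridges of length $5$. The separation graph is the join of the separation graphs of the copies, so $P(5/2)=2q$ and $N(5/2)\ge4q$. Adding one pendant edge of length $5$ gives $P(5/2)=2q+1$ and $N(5/2)\ge4q+1$. Together with Theorem 5.4, this yields
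$$
\Big\lceil\frac{k+2}3\Big\rceil\le j_{\rm planar}(k)\le2\Big\lceil\frac k4\Big\rceil,
$$
and the exact values
$$
j_{\rm planar}(k)=1,2,2,2,3,4,4,4\qquad\text{for }k=1,\dots,8.
$$

## 6. Conclusions and future directions

The variational $\infty$-eigenvalues and the packing radii are thresholds for two invariants of the same separation graphs: the genus of the box complex and the clique number (Theorem 3.2). This determines the exact range of $\Lambda_kR_k$ for every $k$ and $n$ (Theorem 3.4) and the graphs on which equality holds for all weights (Theorem 4.3). It also determines the order of the best index for every class of graphs (Theorem 5.1).

The optimal constants in the third regime remain open. For planar graphs we have shown only that $j_{\rm planar}(k)/k$ lies asymptotically between $1/3$ and $1/2$. The first undecided case is whether $\Lambda_9\ge1/R_5$ on every planar graph. The proof of Theorem 5.4 uses little about balls beyond their connectedness, so their finer metric structure may allow a better bound.

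## References

1. E. Birmelé, J. A. Bondy and B. A. Reed, *The Erdős–Pósa property for long circuits*, Combinatorica 27 (2007).
2. N. Bousquet, W. Cames van Batenburg, L. Esperet, G. Joret, W. Lochet, C. Muller and F. Pirot, *Packing and covering balls in graphs excluding a minor*, Combinatorica 41 (2021); arXiv:2001.04517.
3. V. Chepoi, B. Estellon and Y. Vaxès, *Covering planar graphs with a fixed number of balls*, Discrete Comput. Geom. 37 (2007).
4. F. R. Cohen and D. Handel, *$k$-regular embeddings of the plane*, Proc. Amer. Math. Soc. 72 (1978).
5. P. Deidda, M. Burger, M. Putti and F. Tudisco, *The graph $\infty$-Laplacian eigenvalue problem*, arXiv:2410.19666.
6. P. Deidda, M. Putti and F. Tudisco, *Nodal domain count for the generalized graph $p$-Laplacian*, arXiv:2201.01248.
7. P. Deidda, F. Tudisco and D. Zhang, *Nonlinear spectral graph theory*, arXiv:2504.03566.
8. T. tom Dieck, *Transformation Groups*, de Gruyter, 1987.
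9. J. Fernández Goycoolea, *The centered $\ell_1$ min-max spectrum of a graph*, arXiv:2612.18389.
10. J. E. Greene, *A new short proof of Kneser's conjecture*, Amer. Math. Monthly 109 (2002).
11. R. B. Hayward, *Weakly triangulated graphs*, J. Combin. Theory Ser. B 39 (1985).
12. H. van der Holst, *A short proof of the planarity characterization of Colin de Verdière*, J. Combin. Theory Ser. B 65 (1995).
13. P. Juutinen and P. Lindqvist, *On the higher eigenvalues for the $\infty$-eigenvalue problem*, Calc. Var. Partial Differential Equations 23 (2005).
14. P. Juutinen, P. Lindqvist and J. J. Manfredi, *The $\infty$-eigenvalue problem*, Arch. Ration. Mech. Anal. 148 (1999).
15. L. Lovász, *Kneser's conjecture, chromatic number, and homotopy*, J. Combin. Theory Ser. A 25 (1978).
16. J. Matoušek and G. M. Ziegler, *Topological lower bounds for the chromatic number: a hierarchy*, Jahresber. Deutsch. Math.-Verein. 106 (2004).
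17. Z. Meng and D. Zhang, *Combinatorial Courant–Fischer–Weyl minimax principle on Cheeger $k$-constants of weighted forests*, arXiv:2510.06301.
18. W. T. Tutte, *How to draw a graph*, Proc. London Math. Soc. (3) 13 (1963).
19. D. Zhang, *Homological eigenvalues of graph $p$-Laplacians*, arXiv:2110.06054.
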